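\documentclass[12pt]{amsart}

\title{A Short Construction of Constant Mean Curvature Trinoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\fourth}{\tfrac{1}{4}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\id}{\mathrm{I}}
\newcommand{\SL}{\mathrm{SL}_2(\bbC)}
\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\su}{\mathrm{su}_2}
\newcommand{\Sym}[1]{\mathsf{Sym}[#1]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
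\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
We give a short proof of Schmitt's existence theorem for constant mean
curvature trinoids in $\bbR^3$ with prescribed Delaunay ends. The
monodromy is unitarized by an explicit commutator, and the ends are
identified without computing a Delaunay frame.
\end{abstract}

\maketitle

\section*{Introduction}

By a \emph{trinoid} we mean a surface of constant mean curvature (CMC)
in $\bbR^3$, conformally parametrized by a sphere with three punctures,
which approaches a Delaunay surface at each puncture.

The earliest examples are due to Kapouleas~\cite{kap}, and the
Alexandrov-embedded ones were determined in~\cite{gks}.
Schmitt~\cite{schmitt} used the Dorfmeister--Pedit--Wu (DPW)
method~\cite{dpw} to obtain trinoids whose ends, unduloidal or nodoidal,
have any weights satisfying two sets of triangle inequalities. The case
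of embedded ends was also treated by this method in~\cite{dw}.

This paper gives a short proof of Schmitt's theorem
(theorem~\ref{thm:main}). The proof includes cylindrical ends and all
cases of equality, and shows that the ends converge exponentially with
all derivatives.

We keep Schmitt's potential, which amounts to an equation of
hypergeometric type,
\[
\phi''+t\,q(z)\,\phi=0,\qquad t=\sin^2(\theta/2),
\]
where $\lambda=e^{i\theta}$ is the loop parameter. One must make its
monodromy unitary, analytically in $\lambda$, and then analyze the ends.

In~\cite{schmitt,skkr} the monodromy is first unitarized at each
$\lambda$ separately. The invariant Hermitian forms are then assembled
into a line bundle, and a section is split by singular Birkhoff
factorizations. A later variant~\cite{rs} uses Cholesky decompositions
and local criteria for unitarizability. Here the invariant form is
written down directly. Since the equation is real, two generators of the
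monodromy satisfy $\ol{M_k}=M_k^{-1}$, and then
\[
X=\begin{pmatrix}0&1\\-1&0\end{pmatrix}(M_1M_2-M_2M_1)
\]
is an invariant Hermitian form. It is entire in $t$, and the triangle
inequalities make its determinant positive for $0<t<1$. No gluing
theorem is needed.

The ends are analyzed in~\cite{schmitt}, and in greater generality
in~\cite{krs}, by means of a Frobenius normal form with resonances, a
study of dressed Delaunay frames, and growth estimates of Floquet type.
We instead obtain the model surface as a limit, recognize it by its
rotational symmetry, and bound its frame by Gronwall's inequality.
Beyond linear ODE theory, the proof quotes only the Iwasawa factorization
and Delaunay's classification of CMC surfaces of revolution.

Several ingredients are borrowed. The commutator is J{\o}rgensen's Lie
product, whose algebra is classical~\cite{goldman}; in~\cite{rs} it
serves as a test of irreducibility. Real Fuchsian equations were applied
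to CMC surfaces in~\cite{de}. From~\cite{schmitt} come the triangular
square root in lemma~\ref{lem:commutator}, the use of monotonicity and of
the bound $w>-3$ in lemma~\ref{lem:ineq}, the reduction to a second order
perturbation, and the comparison of Iwasawa factors in
theorem~\ref{thm:asymptotic}. M\"obius coordinates at an end are used
in~\cite{raujouan}. The limit in theorem~\ref{thm:asymptotic} is a case
of Levinson's classical method. The same differential equation is used
in~\cite{bgkm} to prove completeness of perturbed cylindrical ends, and
the argument of lemma~\ref{lem:close} also appears there.

\subsection*{Outline of the paper}
\mbox{}

Section~\ref{sec:prelim} (Preliminary) recalls the part of the DPW method
that we use.

Section~\ref{sec:delaunay} (Delaunay immersions) identifies the model
surface, and section~\ref{sec:perturb} (Perturbations of Delaunay
potentials) proves convergence to it.

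Section~\ref{sec:unitarize} (Unitarization by the commutator) constructs
the unitarizer.

Section~\ref{sec:trinoid} (Constructing trinoids) applies these results
to the trinoid potential and proves the main theorem.

\section{Preliminary}\label{sec:prelim}

\subsection{The DPW construction}

\begin{notation}
For $r\in(0,1)$ let
\[
\calA_r=\{r<\abs{\lambda}<1/r\},\qquad
\calA_r^-=\{r<\abs{\lambda}<1\}.
\]
A \emph{loop} is a holomorphic map $\calA_r^-\to\SL$; we increase $r$
whenever convenient. A loop is \emph{unitary} if it extends
holomorphically to $\calA_r$ with values in $\SU$ on $\bbS^1$. It is
\emph{positive} if it extends holomorphically to the unit disk, and its
value at $0$ is upper triangular with positive diagonal. We write
$X^*(\lambda)=\ol{X(1/\ol\lambda)}^{\,T}$, so a unitary loop satisfies
$F^*=F^{-1}$. With $\lambda=e^{i\theta}$, put
\[
t=-\frac{(\lambda-1)^2}{4\lambda}=\sin^2(\theta/2).
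\]
Subscripts $z,\ol z,\zeta,x,y,\theta$ denote derivatives. We identify
$\bbR^3$ with $\su$, with $\abs{X}^2=\det X$.

Estimates in $\zeta=x+iy$ refer to $x\to-\infty$. They are uniform for
bounded $y$ and for $\lambda$ in compact subsets of $\calA_r^-$. The
symbol $O_\infty$ means that each derivative in $x,y$ obeys a bound of
the same order.
\end{notation}

\begin{theorem*}[Iwasawa factorization~\cite{mcintosh,bp}]
Let $s\in(0,1)$. Every smooth map $\Phi:\{\abs{\lambda}=s\}\to\SL$ is
uniquely a product $\Phi=FB$ of smooth maps into $\SL$ such that
\begin{enumerate}
\item $F$ extends holomorphically to $\calA_s$, with values in $\SU$ on
$\bbS^1$;
\item $B$ extends holomorphically to $\{\abs{\lambda}<s\}$, with $B(0)$
upper triangular with positive diagonal.
\end{enumerate}
The map $\Phi\mapsto(F,B)$ is smooth in the $C^\infty$ topology.
\end{theorem*}

If $\Phi$ is a loop and $r<s<1$, the identities $F=\Phi B^{-1}$,
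$F^*=F^{-1}$ and $B=F^{-1}\Phi$ continue the factors analytically. Thus
every loop is uniquely a unitary loop $F$ times a positive loop $B$. We
put
\[
\Sym{\Phi}=2F_\theta F^{-1}\big|_{\lambda=1}\in\su .
\]

\begin{lemma}\label{lem:stable}
Let $G(\zeta)$ be a smooth family of loops with
$G-\id=O_\infty(e^{\delta x})$, $\delta>0$, and let $V$ be its unitary
factor. Then $V-\id$ and $V_\theta$ are $O_\infty(e^{\delta x})$ at
$\lambda=1$.
\end{lemma}

\begin{proof}
Fix $s\in(r,1)$. By Cauchy's estimates, the $\lambda$-derivatives of
$G-\id$ on $\abs{\lambda}=s$ obey the same bound. The factorization is
smooth and fixes $\id$, so the mean value theorem and the chain rule give
$V-\id=O_\infty(e^{\delta x})$ on this circle. Since $V^*=V^{-1}$, the
same holds on $\abs{\lambda}=1/s$. Now apply Cauchy's formula.
\end{proof}

The next lemma is the DPW construction~\cite{dpw} for the potentials that
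occur below.

\begin{lemma}\label{lem:dpw}
Let $\Phi=FB$ be a family of loops, holomorphic in $z$, with
\[
\Phi^{-1}\Phi_z=\xi=\begin{pmatrix}0&\lambda^{-1}\\p&0\end{pmatrix},
\]
where $p$ is holomorphic for $\abs{\lambda}<1$. Let $p_0$ and $v>0$ be
the values of $p$ and $B_{11}^2$ at $\lambda=0$. Then
\begin{equation}\label{eq:frame}
F^{-1}F_z=\begin{pmatrix}\frac{v_z}{2v}&\lambda^{-1}v\\[2pt]
\frac{p_0}{v}&-\frac{v_z}{2v}\end{pmatrix},\qquad
F^{-1}F_{\ol z}=-(F^{-1}F_z)^*,
\end{equation}
and $f=\Sym{\Phi}$ is a conformal immersion with mean curvature $1$ and
metric $4v^2\abs{dz}^2$.
\end{lemma}

\begin{proof}
The second identity follows from $F^*=F^{-1}$. Also
\[
F^{-1}F_z=B(\xi-B^{-1}B_z)B^{-1},\qquad
F^{-1}F_{\ol z}=-B_{\ol z}B^{-1}.
\]
The latter is holomorphic in the unit disk, and upper triangular at $0$
with diagonal $\mp v_{\ol z}/2v$. Hence $F^{-1}F_z$ is holomorphic for
$1\le\abs{\lambda}\le\infty$, and lower triangular at $\infty$ with
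diagonal $\pm v_z/2v$. Its only pole is the term $\lambda^{-1}v$ in the
upper right entry. By Liouville's theorem it has the stated form, with a
lower left entry independent of $\lambda$. This entry is $p_0/v$, because
the coefficient of $\lambda^{-1}$ in $\det(\xi-B^{-1}B_z)$ is $-p_0$.

Now $df=2F(F^{-1}dF)_\theta F^{-1}$ at $\lambda=1$, so~\eqref{eq:frame}
gives
\[
df=-2ivF\begin{pmatrix}0&dz\\d\ol z&0\end{pmatrix}F^{-1},\qquad
f_{z\ol z}=2v^2N,\qquad N=F\diag(-i,i)F^{-1}.
\]
Thus the metric is $4v^2\abs{dz}^2$, $N$ is a unit normal, and the mean
curvature is $1$.
\end{proof}

\subsection{Monodromy and gauges}\label{sec:gauge}

If $U$ is a unitary loop, then $\Sym{U\Phi}=T_U(\Sym{\Phi})$, where
\[
T_U(X)=\bigl(UXU^{-1}+2U_\theta U^{-1}\bigr)\big|_{\lambda=1}.
\]
The map $U\mapsto T_U$ is a homomorphism into the rigid motions of
$\bbR^3$.

\begin{lemma}\label{lem:close}
If both eigenvalues of a unitary loop $U$ are $1+O(\theta^2)$, or both
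are $-1+O(\theta^2)$, as $\theta\to0$ in $\bbR$, then $T_U$ is the
identity.
\end{lemma}

\begin{proof}
Unitary matrices are normal, so $\norm{U\mp\id}=O(\theta^2)$. Hence
$U=\pm\id$ and $U_\theta=0$ at $\lambda=1$.
\end{proof}

By a \emph{gauge} we mean a family $g$ of loops which extend
holomorphically to the unit disk and are diagonal at $\lambda=0$.
Replacing $\Phi$ by $\Phi g$ multiplies $F$ on the right by a diagonal
unitary matrix independent of $\lambda$. Hence $\Sym{\Phi g}=\Sym{\Phi}$.

\section{Delaunay immersions}\label{sec:delaunay}

By Delaunay's classification~\cite{delaunay}, the complete surfaces of
revolution with mean curvature $1$, other than the sphere, are
parametrized up to rigid motion by their \emph{necksize}
$n\in(-\infty,\half]\setminus\{0\}$. They are the cylinder ($n=\half$),
the unduloids ($0<n<\half$) and the nodoids ($n<0$). The distance to the
axis is periodic along a meridian, with minimum $\abs{n}$ and maximum
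$1-n$. The \emph{weight} is $w=4n(1-n)$.

In this section and the next we fix $w\in(-3,1]\setminus\{0\}$, so that
$n>-\half$, and put
\begin{equation}\label{eq:A}
A=\begin{pmatrix}0&\lambda^{-1}\\ \lambda\mu^2&0\end{pmatrix},\qquad
\mu^2=\frac{1-wt}{4},\qquad \epsilon=\frac1r-r .
\end{equation}
Since $A^2=\mu^2\id$,
\begin{equation}\label{eq:exp}
e^{\zeta A}=\cosh(\zeta\mu)\,\id+\mu^{-1}\sinh(\zeta\mu)\,A .
\end{equation}
Both coefficients are entire functions of $\mu^2$.

\begin{lemma}\label{lem:delaunay}
Let $L$ be a loop such that $U=Le^{2\pi iA}L^{-1}$ is unitary, and let
$\Phi_0=Le^{\zeta A}=F_0B_0$. Then

(i) $f_0=\Sym{\Phi_0}$ is a Delaunay immersion of weight $w$, and $y$ is
the angle of rotation about its axis.

(ii) $F_0^{\pm1}=O_\infty(e^{-\epsilon x/2})$, and
$F_0^{\pm1}=O_\infty(1)$ at $\lambda=1$.
\end{lemma}

\begin{proof}
\emph{Step 1: rotational symmetry.}
Let $S=LAL^{-1}$. By~\eqref{eq:exp},
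\[
U-U^{-1}=2i\mu^{-1}\sin(2\pi\mu)\,S .
\]
The function $\mu^{-1}\sin(2\pi\mu)$ is real on $\bbS^1$ and not
identically zero. So $S$ extends meromorphically to $\calA_r$ with
$S^*=S$. On $\bbS^1$ it is Hermitian with eigenvalues $\pm\mu$, hence
bounded. Thus $S$ has no poles on $\bbS^1$, and by reflection none in
$\calA_r$.

Therefore $e^{iyS}$ is a unitary loop for each real $y$. Since
$\Phi_0(x+iy)=e^{iyS}\Phi_0(x)$, we get
\[
F_0(x+iy)=e^{iyS}F_0(x),\qquad B_0(x+iy)=B_0(x).
\]
So $f_0$ is equivariant under the one-parameter group of motions
$T_{\exp(iyS)}$. The eigenvalues of $S(1)$ are $\pm\half$, so these are
screw motions through the angle $y$. The motion at $y=2\pi$ is the
identity by lemma~\ref{lem:close}, since $\mu=\half+O(\theta^2)$. Hence
they are rotations about a fixed axis, and $f_0$ is a surface of
revolution. By lemma~\ref{lem:dpw} its distance to the axis is
$R=\abs{(f_0)_y}=2v$.

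\emph{Step 2: the weight.}
Here $v=v(x)$ and $p_0=w/16$, so~\eqref{eq:frame} reads
\begin{align*}
F_0^{-1}(F_0)_x&=\begin{pmatrix}0&\lambda^{-1}v-\frac{w}{16v}\\[2pt]
\frac{w}{16v}-\lambda v&0\end{pmatrix},\\
F_0^{-1}(F_0)_y&=i\begin{pmatrix}\frac{v_x}{2v}&\lambda^{-1}v+\frac{w}{16v}\\[2pt]
\frac{w}{16v}+\lambda v&-\frac{v_x}{2v}\end{pmatrix}.
\end{align*}
The second matrix equals $iF_0^{-1}SF_0$, so its determinant at
$\lambda=1$ is $\fourth$. That is,
\begin{equation}\label{eq:profile}
R_x^2=R^2-\bigl(R^2+\tfrac{w}{4}\bigr)^2=(R^2-n^2)\bigl((1-n)^2-R^2\bigr).
\end{equation}
Thus $\abs{n}\le R\le1-n$, and $f_0$ is a complete Delaunay surface. If
$R$ is not constant, its extreme values are $\abs{n}$ and $1-n$
by~\eqref{eq:profile}, so the necksize is $n$. If $R$ is constant, then
$f_0$ is the cylinder $R=\half$, and~\eqref{eq:profile} with $n>-\half$
forces $n=\half$. This proves (i).

\emph{Step 3: growth.}
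The Hermitian part of $F_0^{-1}(F_0)_x$ has norm
$\half v(\abs{\lambda}^{-1}-\abs{\lambda})$, which is at most
$\epsilon/2$ because $v<1$. Gronwall's inequality, applied to the lengths
of the rows of $F_0$, gives $F_0=O(e^{-\epsilon x/2})$. At $\lambda=1$,
$F_0$ is unitary. Since $v$ is positive and periodic, the two matrices in
step 2 are bounded with all their derivatives, so the derivatives of
$F_0$ obey the same bounds. So does $F_0^{-1}$, because $\det F_0=1$.
\end{proof}

\section{Perturbations of Delaunay potentials}\label{sec:perturb}

\begin{theorem}\label{thm:asymptotic}
Let $A$ be as in~\eqref{eq:A}. Let $\Phi$ be a family of loops,
holomorphic on a half-plane $x<x_0$, such that
\[
\Phi^{-1}\Phi_\zeta=A+O(e^{2x}),\qquad
\Phi(\zeta+2\pi i)=U\Phi(\zeta),
\]
where $U$ is a unitary loop. Then there is a Delaunay immersion $f_0$ of
weight $w$, with angle of rotation $y$, such that
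\[
\Sym{\Phi}-f_0=O_\infty(e^{\delta x})\qquad
\text{whenever }0<\delta<\min(1,\,1+2n).
\]
\end{theorem}

\begin{proof}
On $\bbS^1$ we have $2\abs{\mu}\le\max(1,\,1-2n)<2-\delta$. Increase $r$
so that $2\abs{\mu}<2-\delta-\epsilon$ on $\calA_r^-$.

\emph{Step 1: the model surface.}
By~\eqref{eq:exp}, $e^{\pm\zeta A}=O(\abs{x}e^{-\abs{\mu}x})$. Hence
$W=\Phi e^{-\zeta A}$ satisfies
\[
W^{-1}W_\zeta=e^{\zeta A}(\Phi^{-1}\Phi_\zeta-A)e^{-\zeta A}
=O(e^{(\delta+\epsilon)x}).
\]
This is integrable in $x$, so $W$ is bounded by Gronwall's inequality,
and $W_\zeta=O(e^{(\delta+\epsilon)x})$. Therefore $W$ converges as
$x\to-\infty$ to a loop $L$, independent of $y$ and of $\delta$. By
Cauchy's estimates in $\zeta$,
\begin{equation}\label{eq:W}
WL^{-1}-\id=O_\infty(e^{(\delta+\epsilon)x}).
\end{equation}
Letting $x\to-\infty$ in $W(\zeta+2\pi i)=UW(\zeta)e^{-2\pi iA}$ gives
$U=Le^{2\pi iA}L^{-1}$. So lemma~\ref{lem:delaunay} applies to
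$\Phi_0=Le^{\zeta A}=F_0B_0$, and $f_0=\Sym{\Phi_0}$ is a Delaunay
immersion of weight $w$.

\emph{Step 2: comparison.}
Write $\Phi=FB$. Since $\Phi=WL^{-1}\Phi_0$,
\[
G:=F_0^{-1}(WL^{-1})F_0=(F_0^{-1}F)(BB_0^{-1}),
\]
so the unitary factor of $G$ is $V=F_0^{-1}F$. By~\eqref{eq:W} and
lemma~\ref{lem:delaunay}(ii), $G-\id=O_\infty(e^{\delta x})$.
Lemmas~\ref{lem:stable} and~\ref{lem:delaunay}(ii) now give
\[
\Sym{\Phi}-f_0=2F_0V_\theta V^{-1}F_0^{-1}\big|_{\lambda=1}
=O_\infty(e^{\delta x}).\qedhere
\]
\end{proof}

\section{Unitarization by the commutator}\label{sec:unitarize}

\begin{lemma}\label{lem:commutator}
Let $M_1,M_2\in\SL$ satisfy $\ol{M_k}=M_k^{-1}$. Suppose that $M_1$,
$M_2$, $M_1M_2$ have half-traces $\tau_k=\cos2\pi\nu_k$, $k=1,2,3$, where
\begin{equation}\label{eq:strict}
\nu_1+\nu_2+\nu_3<1,\qquad
\nu_i<\nu_j+\nu_k,\quad\{i,j,k\}=\{1,2,3\}.
\end{equation}
Then
\[
K=M_1M_2-M_2M_1=\begin{pmatrix}a&b\\c&-a\end{pmatrix}
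\]
is real, $\det K>0$ and $c\ne0$. For any $h\in\bbC$ with
$\abs{h}^2=\det K$, the matrix
\begin{equation}\label{eq:C}
C=\begin{pmatrix}c&-a\\0&h\end{pmatrix}
\end{equation}
satisfies $CM_kC^{-1}\in\SU$ for $k=1,2$.
\end{lemma}

\begin{proof}
Since $M_k+\ol{M_k}=M_k+M_k^{-1}=2\tau_k\id$, we have
$M_k=\tau_k\id+iN_k$ with $N_k$ real and tracefree, and
$\det N_k=-\sin^22\pi\nu_k$. So $K=N_2N_1-N_1N_2$ is real. Moreover
$N_1N_2+N_2N_1=\tr(N_1N_2)\,\id$ and
$\tau_3=\tau_1\tau_2-\half\tr(N_1N_2)$, so
\[
N_1N_2=(\tau_1\tau_2-\tau_3)\id-\half K .
\]
Taking determinants,
\begin{align*}
\fourth\det K&=\sin^22\pi\nu_1\,\sin^22\pi\nu_2-(\tau_1\tau_2-\tau_3)^2\\
&=\bigl(\cos2\pi(\nu_1-\nu_2)-\tau_3\bigr)
\bigl(\tau_3-\cos2\pi(\nu_1+\nu_2)\bigr).
\end{align*}
Both factors are positive, because~\eqref{eq:strict} says that
\[
\abs{\nu_1-\nu_2}<\nu_3<\min(\nu_1+\nu_2,\,1-\nu_1-\nu_2)\le\half .
\]
As $\det K=-a^2-bc$, it follows that $c\neq0$.

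Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$X=JK$. Since $N_k$ is tracefree, $N_k^TJ=-JN_k$. Since $N_k^2$ is
scalar, $N_kK=-KN_k$. Hence $N_k^TX=XN_k$, and
\[
\ol{M_k}^{\,T}X=X(\tau_k\id-iN_k)=XM_k^{-1}.
\]
Thus $M_k$ preserves the Hermitian form $X$. Finally
\[
\ol{C}^{\,T}C=\begin{pmatrix}c^2&-ac\\-ac&-bc\end{pmatrix}=cX,
\]
so $CM_kC^{-1}$ is unitary.
\end{proof}

\begin{theorem}\label{thm:unitarize}
Let $M_1(t),M_2(t)\in\SL$ be entire in $t$ and satisfy the hypotheses of
lemma~\ref{lem:commutator} for $0<t<1$. Then there is a loop $C$ such
that $CM_1C^{-1}$ and $CM_2C^{-1}$ are unitary loops.
\end{theorem}

\begin{proof}
The function $\det K$ is entire and positive on $(0,1)$, so it equals
$t^l(1-t)^m\kappa(t)$ with $\kappa$ entire and positive on $[0,1]$. On
$\bbS^1$ we have $4t=\abs{1-\lambda}^2$ and $4(1-t)=\abs{1+\lambda}^2$.
So for any integer $j$,
\[
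h=\lambda^j\Bigl(\frac{1-\lambda}{2}\Bigr)^{l}
\Bigl(\frac{1+\lambda}{2}\Bigr)^{m}\sqrt{\kappa(t)}
\]
is holomorphic near $\bbS^1$, and $\abs{h}^2=\det K$ on $\bbS^1$.

Define $C$ by~\eqref{eq:C}. For $r$ near $1$, $C$ is holomorphic on
$\calA_r$, and $\det C=ch$ can vanish there only at $\pm1$. The
meromorphic map $CM_kC^{-1}$ takes values in $\SU$ on
$\bbS^1\setminus\{\pm1\}$. It is bounded there, so it has no poles at
$\pm1$, and is a unitary loop. To make $\det C=1$, choose $j$ so that
$ch$ has winding number zero on $\calA_r^-$, and divide $C$ by
$\sqrt{ch}$.
\end{proof}

\section{Constructing trinoids}\label{sec:trinoid}

\subsection{Trinoid potentials}

\begin{definition}\label{def:trinoid}
Let $\Sigma=\bbP^1\setminus\{0,1,\infty\}$. Weights
$w_1,w_2,w_3\in(-\infty,1]\setminus\{0\}$, with necksizes
$n_k=\half(1-\sqrt{1-w_k})$, are \emph{admissible} if
\[
\abs{n_1}+\abs{n_2}+\abs{n_3}\le1,\qquad
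\abs{n_i}\le\abs{n_j}+\abs{n_k},\qquad
\abs{w_i}\le\abs{w_j}+\abs{w_k}
\]
for $\{i,j,k\}=\{1,2,3\}$. Their potential~\cite{schmitt} is $\xi\,dz$,
where
\[
\xi=\begin{pmatrix}0&\lambda^{-1}\\-\lambda tq&0\end{pmatrix},\qquad
q=\frac{w_3z^2-(w_1-w_2+w_3)z+w_1}{4z^2(z-1)^2}.
\]
The differential $q\,dz^2$ has double poles at $0,1,\infty$, with leading
coefficients $w_1/4$, $w_2/4$, $w_3/4$.
\end{definition}

\subsection{Local gauge}

\begin{lemma}\label{lem:gauge}
Let $\Phi^{-1}\Phi_z=\xi$. At the $k$th puncture there are a conformal
coordinate $e^\zeta$ and a gauge $g$, with $g(\zeta+2\pi i)=-g(\zeta)$,
such that
\[
(\Phi g)^{-1}(\Phi g)_\zeta=A+O(e^{2x}),
\]
where $A$ is given by~\eqref{eq:A} with $w=w_k$.
\end{lemma}

\begin{proof}
In a M\"obius coordinate $u$ vanishing at the puncture,
\[
q\,dz^2=\frac{w_k}{4}\bigl(1+\rho u+O(u^2)\bigr)\frac{du^2}{u^2}
\]
for some $\rho\in\bbC$. Substituting $u/(1+\rho u/2)$ for $u$ removes the
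linear term, so assume $\rho=0$. Write
$z=(\alpha u+\beta)/(\gamma u+\eta)$ with $\alpha\eta-\beta\gamma=1$, and
put
\[
u=e^\zeta,\qquad
\sigma=\gamma e^{\zeta/2}+\eta e^{-\zeta/2},\qquad
g=\begin{pmatrix}\sigma^{-1}&0\\ \lambda\sigma_\zeta&\sigma\end{pmatrix}.
\]
Then $z_\zeta=\sigma^{-2}$ and $\sigma_{\zeta\zeta}=\sigma/4$, so
\[
(\Phi g)^{-1}(\Phi g)_\zeta=g^{-1}(z_\zeta\,\xi g+g_\zeta)
=\begin{pmatrix}0&\lambda^{-1}\\
\lambda\bigl(\fourth-tqz_\zeta^2\bigr)&0\end{pmatrix}.
\]
Finally, $qz_\zeta^2=w_k/4+O(e^{2x})$.
\end{proof}

\subsection{The triangle inequalities}

For $0\le t\le1$ let
\[
\nu_k(t)=\half\bigl\lvert1-\sqrt{1-w_kt}\bigr\rvert .
\]

\begin{lemma}\label{lem:ineq}
For admissible weights, (i) $w_k>-3$ for each $k$, and (ii) the strict
inequalities~\eqref{eq:strict} hold for $0<t<1$.
\end{lemma}

\begin{proof}
(i) The inequalities on the necksizes give $\abs{n_k}\le\half$, so
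$w_k\ge-3$. Suppose $w_3=-3$, that is, $n_3=-\half$. Then
$\abs{n_1}+\abs{n_2}=\half$. For $j=1,2$ we get $0<\abs{n_j}<\half$, and
so $\abs{w_j}\le4\abs{n_j}(1+\abs{n_j})<6\abs{n_j}$. Hence
$\abs{w_1}+\abs{w_2}<3=\abs{w_3}$, a contradiction.

(ii) Each $\nu_k$ increases strictly from $0$ to $\abs{n_k}$, which gives
the first inequality. If $w_j/w_i\ge1$ or $w_k/w_i\ge1$, then
$\nu_j\ge\nu_i$ or $\nu_k\ge\nu_i$, and the second is clear. Otherwise
$w_j$ and $w_k$ lie strictly on the same side of $w_i$. Since
\[
t\,\frac{d}{dt}\log\nu_k=\frac12+\frac{1}{2\sqrt{1-w_kt}}
\]
is strictly increasing in $w_k$, the ratio $(\nu_j+\nu_k)/\nu_i$ is then
strictly monotone on $(0,1)$. Its limits at $0$ and $1$ are
$(\abs{w_j}+\abs{w_k})/\abs{w_i}$ and $(\abs{n_j}+\abs{n_k})/\abs{n_i}$.
Both are at least $1$, so the ratio exceeds $1$ in between.
\end{proof}

\subsection{Main theorem}

\begin{theorem}[Schmitt]\label{thm:main}
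Let $w_1,w_2,w_3\in(-\infty,1]\setminus\{0\}$ be admissible in the sense
of definition~\ref{def:trinoid}. Then there is a conformal immersion
$f:\Sigma\to\bbR^3$ with mean curvature $1$ whose three ends are
asymptotic to half Delaunay surfaces of weights $w_1,w_2,w_3$.

More precisely, $n_k>-\half$, and at the $k$th puncture there are a
conformal coordinate $e^{x+iy}$ and a Delaunay immersion $f_k$ of weight
$w_k$, with angle of rotation $y$, such that
$f-f_k=O_\infty(e^{\delta x})$ whenever $0<\delta<\min(1,\,1+2n_k)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the monodromy.}
On the universal cover of $\Sigma$ solve
\[
Y_z=Y\begin{pmatrix}0&1\\-tq&0\end{pmatrix},\qquad Y(\half)=\id .
\]
Continuation counterclockwise along the circles $\abs{z}=\half$ and
$\abs{z-1}=\half$ takes $Y$ to $M_1Y$ and $M_2Y$. These matrices lie in
$\SL$, are entire in $t$, and generate the monodromy group. For real $t$
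the equation is real, and complex conjugation fixes the base point and
reverses both circles. Hence $\ol{M_k}=M_k^{-1}$.

The rows of $Y$ have the form $(\phi',\phi)$ with $\phi''+tq\phi=0$. This
equation has regular singular points, with exponents
$\half(1\pm\sqrt{1-w_kt})$ at $0$ and $1$ for $k=1,2$, and the negatives
of these at $\infty$ for $k=3$. So for $0\le t\le1$ the matrices $M_1$,
$M_2$, $M_1M_2$ have eigenvalues $e^{\pm2\pi i\nu_k(t)}$, $k=1,2,3$. By
lemma~\ref{lem:ineq}(ii), theorem~\ref{thm:unitarize} provides a loop $C$
for which the $CM_kC^{-1}$ are unitary loops.

\emph{Step 2: the periods.}
Let $D=\diag(\lambda,1)$ and $\Phi=D^{-1}CYD$. Then
$\Phi^{-1}\Phi_z=\xi$, and $-\lambda tq=(\lambda-1)^2q/4$ is holomorphic
in $\lambda$. By lemma~\ref{lem:dpw}, $f=\Sym{\Phi}$ is a conformal
immersion of the universal cover with mean curvature $1$. The monodromy
of $\Phi$ is generated by the unitary loops $D^{-1}CM_kC^{-1}D$. Their
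eigenvalues are $1+O(t)=1+O(\theta^2)$, so $f$ descends to $\Sigma$ by
lemma~\ref{lem:close}.

\emph{Step 3: the ends.}
At the $k$th puncture take $\zeta$ and $g$ from lemma~\ref{lem:gauge}.
The monodromy of $\Phi g$ is minus a monodromy of $\Phi$, hence a unitary
loop, and $w_k>-3$ by lemma~\ref{lem:ineq}(i). So
theorem~\ref{thm:asymptotic} applies to $\Phi g$. Since $\Sym{\Phi g}=f$
by section~\ref{sec:gauge}, this completes the proof.
\end{proof}

\section{Open questions}

1. With four or more ends on a circle, the commutator of two neighboring
generators still gives a form invariant under those two. Can it be used
to choose the accessory parameters so that the form is invariant under
all the generators?

2. Does the same argument give the trinoids of~\cite{skkr} in the
3-sphere and in hyperbolic 3-space, together with their asymptotics?

\end{document}
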